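# A short proof of Robinson's theorem on multiple local Whittle estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson (2008) proved consistency and joint asymptotic normality of the local Whittle estimator of the cointegrating coefficient, the phase and the two memory parameters of a stationary bivariate series. We give a short, complete proof. After an exact rescaling, the objective converges uniformly on the whole parameter space. Its limit is the gap in Jensen's inequality for $\log\det$, which gives both identification and the information matrix. The only limit theorem quoted is the martingale central limit theorem. The proof also removes Robinson's third- and fourth-moment assumptions and both logarithms in his bandwidth condition.

## 1. The theorem

We write $A'$ for the transpose, $A^*$ for the conjugate transpose, $\|A\|$ for the Frobenius norm and $\|A\|_{\rm op}$ for the operator norm. Real parts are taken entrywise, and $\operatorname{tr}(A)^2$ means the trace of $A^2$. The letter $K$ denotes constants independent of $n$ and $j$. For a bandwidth $m$, put
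$$\lambda_j=2\pi j/n,\qquad x_j=j/m,\qquad \langle a_j\rangle=\frac1m\sum_{j=1}^m a_j .$$

We observe $z_1,\dots,z_n\in\mathbb R^2$, where
$$B(\beta_0)z_t=u_t=Eu_0+\sum_{k\in\mathbb Z}C_k\varepsilon_{t-k},\qquad B(\beta)=\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}.$$
The $C_k$ are real $2\times p$ matrices with $\sum\|C_k\|^2<\infty$, and $C(\lambda)=\sum C_ke^{ik\lambda}$. The parameter is $\theta=(\beta,\alpha)$, with $\alpha=(\gamma,\delta_1,\delta_2)$. Its true value satisfies $0\le\delta_{01}<\delta_{02}<\frac12$. Put $\nu_0=\delta_{02}-\delta_{01}$.

For $\lambda>0$ let $\Phi(\lambda;\alpha)=\operatorname{diag}(\lambda^{\delta_1},\lambda^{\delta_2}e^{-i\gamma})$. Let $\Psi(\lambda;\alpha)$ be the same matrix with $\lambda$ replaced by a given complex function $\psi(\lambda)$, using principal powers. With the periodogram $I_z(\lambda)=n^{-1}(\sum_t z_te^{it\lambda})(\sum_t z_te^{it\lambda})^*$, the estimator $\hat\theta$ minimizes
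$$R(\theta)=\log\det\operatorname{Re}\big\langle\Psi(\lambda_j;\alpha)B(\beta)I_z(\lambda_j)B(\beta)'\Psi(\lambda_j;\alpha)^*\big\rangle-2(\delta_1+\delta_2)\langle\log|\psi(\lambda_j)|\rangle$$
over $\Theta=\Theta_\beta\times\Theta_\alpha$. Here $\Theta_\beta$ is a compact interval, and $\Theta_\alpha$ is a compact convex set on which
$$|\gamma-\gamma_0|<\pi,\qquad \delta_{02}-\tfrac12<\delta_1<\delta_2. \tag{1}$$
Robinson's set is given by $|\gamma|\le\frac\pi2-\eta_4$ and $-\eta_1\le\delta_1\le\delta_2-\eta_2\le\frac12-\eta_2-\eta_3$, with all $\eta_i>0$ and $\eta_1<\eta_3$. It satisfies (1) whenever it contains $\alpha_0$.

The assumptions are numbered as in Robinson [13].

- **A1.** As $\lambda\downarrow0$, $\Phi(\lambda;\alpha_0)C(\lambda)$ tends to a real matrix $P$. For small $\lambda>0$, $C$ is differentiable and $\Phi(\lambda;\alpha_0)\,dC/d\lambda=O(1/\lambda)$. Put $\Omega=(\omega_{kl})=PP'$.
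- **A2.** With $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, we have $E(\varepsilon_t\mid\mathcal F_{t-1})=0$ and $E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})=I_p$. The $\|\varepsilon_t\|^2$ are uniformly integrable.
- **A3.** $\psi(\lambda)/\lambda\to1$ as $\lambda\downarrow0$.
- **A4.** $\theta_0\in\Theta$.
- **A5.** $m\to\infty$ and $m/n\to0$.
- **A6.** $0<|\omega_{12}|<(\omega_{11}\omega_{22})^{1/2}$.

Robinson's tail-domination condition implies the uniform integrability in A2. By A1, A3 and A5,
$$\kappa_n:=\max_{1\le j\le m}\|\Psi(\lambda_j;\alpha_0)C(\lambda_j)-P\|\to0 .$$

Put $\rho=\omega_{12}/(\omega_{11}\omega_{22})^{1/2}$ and $\mu=(1-\rho^2)^{-1}$. Let $\Sigma$ be the symmetric matrix with entries
$$\begin{aligned}
\sigma_{11}&=2\mu\frac{\omega_{22}}{\omega_{11}}\Big\{\frac1{1-2\nu_0}-\frac{\cos^2\gamma_0}{(1-\nu_0)^2}\Big\},&
\sigma_{12}&=-2\mu\frac{\omega_{12}}{\omega_{11}}\frac{\sin\gamma_0}{1-\nu_0},\\
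\sigma_{13}&=-\sigma_{14}=2\mu\frac{\omega_{12}}{\omega_{11}}\frac{\nu_0\cos\gamma_0}{(1-\nu_0)^2},&
\sigma_{22}&=-\sigma_{34}=2\mu\rho^2,\\
\sigma_{33}&=\sigma_{44}=4+2\mu\rho^2,& \sigma_{23}&=\sigma_{24}=0.
\end{aligned}\tag{2}$$

**Theorem.** *Assume A1–A6, and let $\Delta_n=\operatorname{diag}(\lambda_m^{-\nu_0},1,1,1)$.*

*(a) $\Delta_n(\hat\theta-\theta_0)\to_p0$.*

*(b) If also $\theta_0$ is interior to $\Theta$ and $\sqrt m\,\kappa_n\to0$, then*
$$\sqrt m\,\Delta_n(\hat\theta-\theta_0)\to_d\mathcal N(0,\Sigma^{-1}).$$

Part (a) is Theorem 3 of [13]. Part (b) contains its Theorem 4. Indeed, Robinson's B1 and B3 require the limits in A1 and A3 to hold with error $O(\lambda^s)$ for some $s\in(0,2]$. Then $\kappa_n=O((m/n)^s)$, so (b) applies when $m^{1+2s}/n^{2s}\to0$. He assumes in addition that:

- the innovations have constant conditional third and fourth moments (B2);
- $(\log m)^2m^{1+2s}/n^{2s}\to0$, and $(\log n)^c/m\to0$ for every $c$ (B5).

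**Misprints in the original statement.** We make three corrections, for which we claim no priority.

- Condition (2.1) of [13] is printed with $\psi(\lambda)-|\lambda|$ on the left. There and in B3 it must be read as a relative error. Otherwise it admits $\psi(\lambda)=\lambda^2$, which replaces $\delta$ by $2\delta$ in $R$ and so targets $\delta_0/2$.
- The printed $\sigma_{14}$ has $\omega_{22}$ in place of $\omega_{12}$.
- The printed $\sigma_{33}=\sigma_{44}$ is $4+\sigma_{34}$, which is negative when $\rho^2>2/3$. It should be $4-\sigma_{34}$.

We derive (2) in Section 5.

## 2. Earlier work and what is new

The scalar estimator is due to Künsch [9], and its theory to Robinson [12]. Lobato [10] and Shimotsu [14] treated vector series with prescribed phases. Nielsen [11] allowed cointegration, with zero phase and, for normality, $\omega_{12}=0$. Robinson [13] proved the theorem above under his stronger assumptions. Baek, Kechagias and Pipiras [2] extended normality to all parameters of the bivariate model, and Düker and Pipiras [4] treated long-memory series of general dimension. I know of no earlier simplification of the proof in [13].

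That proof splits the objective into two parts and proves consistency in two passes. A third pass gives the rate $(\log n)^c(\hat\delta-\delta_0)\to_p0$, which is used to control the Hessian. The derivatives are computed entry by entry. For the uniform law of large numbers, the periodogram approximation and the normality of the score, it refers to the arguments of [10, 12, 14].

The present proof includes all of that work and simplifies it in three ways.

1. **One uniform limit replaces the three passes.** We use the coordinates $h=\Delta_n(\theta-\theta_0)$ throughout. The objective then converges uniformly on the whole unbounded domain, and its Hessian converges locally uniformly. No preliminary rate is needed. The rescaled coefficient and the quadratic dependence on it already appear in [13, §7].
2. **One identity replaces the entrywise calculations.** The limit is a Jensen gap. The equality case gives identification, and the second derivative gives $\Sigma$ as a sum of squares.
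3. **One second-moment inequality controls the stochastic errors.** Lemma 1 gives the law of large numbers, the periodogram approximation and the convergence of the conditional variance. We need no cumulants, no summation by parts, and no covariances between the data's Fourier transforms at different frequencies.

Several ingredients are classical. Comparing the periodogram with that of the innovations is Bartlett's approximation, used in [12]. Giraitis and Koul [5] combined it with matrix-norm bounds for scalar series with i.i.d. innovations having four moments. For central limit theorems of the type of Lemma 2, see de Jong [3] and, for martingale differences, Giraitis, Taniguchi and Taqqu [6]. The trace identity in its proof is a form of the Riesz–Macaev argument for triangular truncation [7]. None of these results is assumed below.

We quote two standard facts about real martingale differences.

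- **Martingale central limit theorem** [8, Corollary 3.1]. If $\sum_tE(X_{nt}^2\mid\mathcal F_{t-1})\to_p\sigma^2$, a constant, and $\sum_tE[X_{nt}^2;|X_{nt}|>\eta]\to0$ for all $\eta>0$, then $\sum_tX_{nt}\to_d\mathcal N(0,\sigma^2)$.
- **Azuma's inequality** [1]. If $|X_t|\le c_t$, then $\Pr(|\sum X_t|>x)\le2\exp\{-x^2/(2\sum c_t^2)\}$.

## 3. Quadratic forms in the innovations

Let $\varepsilon$ be the column formed by the $\varepsilon_t$. For a complex matrix $A$ with $p\times p$ blocks $A_{ts}$, put
$$Q_A=\sum_{t,s}\varepsilon_t'A_{ts}\varepsilon_s,\qquad \|A\|_{\rm diag}=\sum_t\|A_{tt}\| .$$
Every $Q_A$ below is a finite sum of products of two linear forms with square-summable coefficients.

We use the usual truncation. Let $X_t$ be martingale differences with $\|X_t\|^q$ uniformly integrable, where $q=1$ or $2$. Given $\eta>0$, we can split them into two martingale difference sequences:
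$$X_t=X_t^\flat+X_t^\sharp,\qquad \|X_t^\flat\|\le K_\eta,\qquad E\|X_t^\sharp\|^q\le\eta. \tag{3}$$
To do so, take $X_t^\flat$ to be $X_t1\{\|X_t\|\le M\}$ minus its conditional mean, with $M$ large.

**Lemma 1.** *If $A=A_n$ satisfies $\|A\|\to0$ and $\|A\|_{\rm diag}=O(1)$, then $Q_A-EQ_A\to0$ in $L^1$.*

*Proof.* It suffices to show that for every $\eta>0$,
$$E|Q_A-EQ_A|\le(2+K_\eta)\|A\|+\eta\|A\|_{\rm diag}.$$
By Cauchy–Schwarz, both sides are limits of their values for truncated linear forms. So we may assume that $A$ is finite.

The terms with $s<t$ form a martingale with second moment $\sum_{s<t}\|A_{ts}\|^2\le\|A\|^2$, by A2. The same bound holds for the terms with $s>t$. What remains is $\sum_t\operatorname{tr}(A_{tt}X_t)$, where $X_t=\varepsilon_t\varepsilon_t'-I_p$. Apply (3) with $q=1$. The bounded part has $L^2$ norm at most $K_\eta\|A\|$, and the other part has $L^1$ norm at most $\eta\|A\|_{\rm diag}$. ∎

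**Lemma 2.** *Let $A=A_n$ be real symmetric $np\times np$ matrices with zero diagonal blocks. If $\|A\|_{\rm op}\to0$ and $2\|A\|^2\to\sigma^2$, then $Q_A\to_d\mathcal N(0,\sigma^2)$.*

*Proof.* Write $A=L+L'$, with $L$ strictly block lower triangular. Put $Y_t=\sum_{s<t}L_{ts}\varepsilon_s$. Then $Q_A=2\sum_t\varepsilon_t'Y_t$ is a martingale.

*Conditional variance.* This is $4\sum_t\|Y_t\|^2=4Q_{L'L}$, whose mean is $4\|L\|^2=2\|A\|^2$. Substitute $L'=A-L$ twice and use $\operatorname{tr}L^4=0$ to get
$$\|L'L\|^2=\operatorname{tr}(L'LL'L)=\operatorname{tr}(ALL'L)-\operatorname{tr}(AL^3)\le2\|A\|_{\rm op}\|L\|^3\to0 .$$
Since $L'L$ is positive semidefinite, $\|L'L\|_{\rm diag}\le\operatorname{tr}L'L=O(1)$. By Lemma 1, the conditional variance tends to $\sigma^2$ in probability.

*Lindeberg's condition.* Put $v_t=\sum_s\|L_{ts}\|^2$. Then $\sum v_t=O(1)$ and $\max v_t\le p\|A\|_{\rm op}^2\to0$. Omit the indices with $v_t=0$, and put $Z_t=Y_t/\sqrt{v_t}$.

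Apply (3) to $\varepsilon_s$ with $q=2$. This splits $Z_t$ into a term with uniformly sub-Gaussian tails, by Azuma's inequality, and a term with second moment at most $\eta$. Since $\eta$ is arbitrary, the $\|Z_t\|^2$ are uniformly integrable in $(n,t)$.

Now $Z_t$ is $\mathcal F_{t-1}$-measurable. Hence for all $\eta,M>0$,
$$E\big[(\varepsilon_t'Y_t)^2;|\varepsilon_t'Y_t|>\eta\big]\le v_tE\big[\|Z_t\|^2;\|Z_t\|>M\big]+v_tM^2E\Big[\|\varepsilon_t\|^2;\|\varepsilon_t\|>\frac{\eta}{M\sqrt{v_t}}\Big].$$
Sum over $t$, let $n\to\infty$, and then let $M\to\infty$. The martingale central limit theorem applies. ∎

## 4. Weighted sums of periodograms

From now on $n$ is large and $1\le j\le m$. Write $\Psi_j=\Psi(\lambda_j;\alpha_0)$, and put
$$e_j=\frac1{\sqrt n}\sum_{t=1}^n\varepsilon_te^{it\lambda_j},\qquad \xi_j=\frac{\Psi_j}{\sqrt n}\sum_{t=1}^nu_te^{it\lambda_j},\qquad r_j=\xi_j-Pe_j .$$
The mean of $u_t$ drops out because $\sum_te^{it\lambda_j}=0$.

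**Lemma 3.** *We have $E\|r_j\|^2\le K(j^{-1}+\kappa_n^2)$ and $\|Er_je_j^*\|\le K(j^{-2/3}+\kappa_n)$. In particular, $E\|\xi_j\|^2\le K$.*

*Proof.* The Fejér kernel $\phi_j(\lambda)=(2\pi n)^{-1}|\sum_{t=1}^ne^{it(\lambda_j-\lambda)}|^2$ is a probability density on $[-\pi,\pi]$, bounded by $K/\{n(\lambda-\lambda_j)^2\}$. By Parseval's identity,
$$E\|r_j\|^2=\int_{-\pi}^\pi\|\Psi_jC-P\|^2\phi_j,\qquad Er_je_j^*=\int_{-\pi}^\pi(\Psi_jC-P)\phi_j .$$
Let $g$ be a row of $C$, and let $d\in[0,\frac12)$ be its memory parameter. By the definition of $\kappa_n$ and Hölder's inequality, it suffices to prove that
$$\int_{-\pi}^\pi\big(\lambda_j^{d}\|g(\lambda)-g(\lambda_j)\|\big)^q\phi_j(\lambda)\,d\lambda\le K/j\qquad\text{for }q=\tfrac32\text{ and }q=2. \tag{4}$$

By A1 and $C(-\lambda)=\overline{C(\lambda)}$, there is $\lambda_*>0$ such that $\|g(\lambda)\|\le K|\lambda|^{-d}$ and $\|dg/d\lambda\|\le K|\lambda|^{-d-1}$ for $0<|\lambda|\le\lambda_*$. The range $|\lambda|>\lambda_*$ contributes at most $K/n$ to (4), because $g\in L^2$.

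In the remaining range substitute $\lambda=\lambda_jx$. Then $\phi_j(\lambda)\,d\lambda\le Kj^{-1}(x-1)^{-2}dx$, and
$$\lambda_j^d\|g(\lambda_jx)-g(\lambda_j)\|\le\begin{cases}K|x-1|,&|x-1|\le\frac12,\\ K(1+|x|^{-d}),&|x-1|>\frac12.\end{cases}$$
The $q$th power of this bound is integrable over $\mathbb R$ against $(x-1)^{-2}dx$, since $q>1$ and $0\le qd<1$. This proves (4). ∎

Call deterministic matrices $G_j=G_{nj}$ *weights of order $a\ge0$ with limit $G$* if
$$\|G_j\|\le Kx_j^{-a}\qquad\text{and}\qquad G_{\lceil mx\rceil}\to G(x)\quad\text{for every }x\in(0,1].$$
If $a<1$, dominated convergence gives $\langle G_j\rangle\to\int G$. Here and below, integrals are over $(0,1)$.

**Proposition 4.** *Let $G_j$ be $2\times2$ weights of order $a$ with limit $G$.*

*(i) If $a<1$, then $\langle\xi_j^*G_j\xi_j\rangle\to_p\int\operatorname{tr}(G\Omega)$.*

*(ii) Suppose that $a<\frac12$, the $G_j$ are Hermitian, $\operatorname{Re}\langle G_j\rangle=0$ and $\sqrt m\,\kappa_n\to0$. Then*
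$$\sqrt m\,\langle\xi_j^*G_j\xi_j\rangle\to_d\mathcal N\Big(0,\int\operatorname{tr}(G\Omega)^2\Big).$$

*Proof.* Write $e_j=U_j\varepsilon$ and $r_j=V_j\varepsilon$, so that $\|V_j\|^2=E\|r_j\|^2$. Put $H_j=P'G_jP$. Since $m<n/2$, the rows of $U_1,\dots,U_m,\overline U_1,\dots,\overline U_m$ are orthonormal. In particular, for any matrices $X_j$ with $p$ rows,
$$\Big\|\sum_jU_j^*X_j\Big\|^2=\sum_j\|X_j\|^2,\qquad \Big\|\sum_jU_j^*X_j\Big\|_{\rm diag}\le\sqrt p\sum_j\|X_j\|. \tag{5}$$
The second bound is Cauchy–Schwarz.

(i) By Lemma 3, replacing $\xi_j$ by $Pe_j$ costs at most $K\langle x_j^{-a}(j^{-1/2}+\kappa_n)\rangle$ in $L^1$. This tends to zero by dominated convergence. What remains is $Q_A$ with $A=\langle U_j^*H_jU_j\rangle$, whose mean is $\langle\operatorname{tr}(G_j\Omega)\rangle\to\int\operatorname{tr}(G\Omega)$. By (5) and $x_j^{-a}\le m^a$, we have $\|A\|^2\le Km^{a-1}\to0$ and $\|A\|_{\rm diag}\le K$. Apply Lemma 1.

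(ii) Increase $a$ if necessary, so that $\frac13<a<\frac12$. Eventually $\kappa_n^2\le1/m$, and so $\|V_j\|^2\le K/j$. Expand
$$\sqrt m\,\langle\xi_j^*G_j\xi_j\rangle=\sqrt m\,\langle e_j^*H_je_j\rangle+2\operatorname{Re}\sqrt m\,\langle e_j^*P'G_jr_j\rangle+\sqrt m\,\langle r_j^*G_jr_j\rangle .$$

The last term has $L^1$ norm at most $Km^{a-1/2}\sum_j j^{-a-1}\to0$.

The middle term is $2\operatorname{Re}Q_A$, with $A=m^{-1/2}\sum_jU_j^*P'G_jV_j$. Lemma 3 and (5) give
$$\begin{aligned}
|EQ_A|&\le Km^{a-1/2}\sum_{j\le m}j^{-a-2/3}+K\sqrt m\,\kappa_n\to0,\\
\|A\|^2&\le Km^{2a-1}\sum_{j\le m}j^{-2a-1}\to0,\\
\|A\|_{\rm diag}&\le Km^{a-1/2}\sum_{j\le m}j^{-a-1/2}=O(1).
\end{aligned}$$
By Lemma 1, this term is $o_p(1)$.

The first term is $Q_A$ for the real symmetric matrix $A=m^{-1/2}\operatorname{Re}\sum_jU_j^*H_jU_j$. Its diagonal blocks equal $n^{-1}\sqrt m\,P'(\operatorname{Re}\langle G_j\rangle)P=0$. By orthonormality, its nonzero eigenvalues are those of the matrices $H_j/(2\sqrt m)$, each taken twice. Therefore
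$$\|A\|_{\rm op}\le Km^{a-1/2}\to0,\qquad 2\|A\|^2=\langle\operatorname{tr}H_j^2\rangle\to\int\operatorname{tr}(G\Omega)^2 .$$
Apply Lemma 2. ∎

## 5. Proof of the theorem

### Step 1. Rescaling

Use the coordinates
$$h=(b,\tau,\zeta_1,\zeta_2)=\Delta_n(\theta-\theta_0),$$
which lie in the fixed set $\mathcal D=\mathbb R\times(\Theta_\alpha-\alpha_0)$. Put $y_j=\psi(\lambda_j)/\lambda_m$. By A3, $y_j/x_j\to1$ uniformly in $j$. Matrix multiplication gives
$$\Psi(\lambda_j;\alpha)B(\beta)B(\beta_0)^{-1}\Psi_j^{-1}=\begin{pmatrix}\lambda_m^{\zeta_1}&0\\0&\lambda_m^{\zeta_2}\end{pmatrix}T_h(y_j),\qquad T_h(y)=\begin{pmatrix}y^{\zeta_1}&-be^{i\gamma_0}y^{\zeta_1-\nu_0}\\0&e^{-i\tau}y^{\zeta_2}\end{pmatrix}.$$
So, up to a term free of $\theta$, $R(\theta)$ equals
$$R_n(h)=\log\det W_n(h)-2(\zeta_1+\zeta_2)\langle\log|y_j|\rangle,\qquad W_n(h)=\operatorname{Re}\langle T_h(y_j)\xi_j\xi_j^*T_h(y_j)^*\rangle .$$
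The terms in $\log\lambda_m$ have cancelled exactly. The point $\hat h=\Delta_n(\hat\theta-\theta_0)$ minimizes $R_n$ over a subset of $\mathcal D$ that contains $0$.

Define the limiting objects
$$F_h(x)=T_h(x)\Omega T_h(x)^*,\qquad W(h)=\operatorname{Re}\int F_h,\qquad R_\infty(h)=\log\det W(h)+2(\zeta_1+\zeta_2).$$
We have $\langle\log|y_j|\rangle\to\int\log x=-1$. We claim that for every partial derivative $\partial$ in $h$, of any order including zero,
$$\partial W_n\to_p\partial W\quad\text{uniformly on compact subsets of }\mathcal D. \tag{6}$$

By (1), the smallest exponent in $T_h$ is $\zeta_1-\nu_0=\delta_1-\delta_{02}>-\frac12$. By compactness, we can fix $a<\frac12$ such that this exponent exceeds $-a$ throughout $\mathcal D$. Differentiation introduces only powers of $\log y_j$. Hence $\|\partial T_h(y_j)\|\le Kx_j^{-a}$ and $\|\partial T_h(x)\|\le Kx^{-a}$ on compact subsets of $\mathcal D$.

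Each entry of $\partial W_n(h)$ is therefore the real part of a sum covered by Proposition 4(i), with weights of order $2a<1$. This gives pointwise convergence. The same bound, for one more derivative, shows that $\partial W_n$ has Lipschitz constant at most $K\langle x_j^{-2a}\|\xi_j\|^2\rangle=O_p(1)$ on compact convex sets. Passing to a finite net gives (6).

### Step 2. Identification

Since $\det F_h(x)=x^{2(\zeta_1+\zeta_2)}\det\Omega$,
$$R_\infty(h)-R_\infty(0)=\log\det\Big(\operatorname{Re}\int F_h\Big)-\int\log\det F_h. \tag{7}$$
The matrices $F_h$ and $\overline{F_h}$ are Hermitian positive definite, have the same determinant, and average to $\operatorname{Re}F_h$. On such matrices $\log\det$ is strictly concave. By Jensen's inequality, (7) is nonnegative, and it vanishes only if $F_h(x)$ is a real matrix independent of $x$.

In that case the $(2,2)$ entry $\omega_{22}x^{2\zeta_2}$ forces $\zeta_2=0$, and the determinant then forces $\zeta_1=0$. The $(1,2)$ entry becomes
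$$e^{i\tau}(\omega_{12}-be^{i\gamma_0}\omega_{22}x^{-\nu_0}).$$
It is constant only if $b=0$. It is then real only if $\tau=0$, because $\omega_{12}\ne0$ and $|\tau|<\pi$. So $0$ is the unique minimizer of $R_\infty$ on $\mathcal D$.

### Step 3. Consistency

Both $e^{R_n}$ and $e^{R_\infty}$ are polynomials of degree at most two in $b$. The coefficient of $b^2$ in $\det W$ is
$$\omega_{22}^2\Big\{\int x^{2(\zeta_1-\nu_0)}\int x^{2\zeta_2}-\cos^2(\gamma_0+\tau)\Big(\int x^{\zeta_1-\nu_0+\zeta_2}\Big)^2\Big\}.$$
This is strictly positive by Cauchy–Schwarz, because $\zeta_2-(\zeta_1-\nu_0)=\delta_2-\delta_1\neq0$. Thus $e^{R_\infty}/(1+b^2)$ extends to a positive continuous function on the compact set $[-\infty,\infty]\times(\Theta_\alpha-\alpha_0)$. Hence
$$e^{R_\infty(h)}\ge(1+b^2)/K\quad\text{on }\mathcal D. \tag{8}$$

By (6) at $b=0,\pm1$, the three coefficients of $e^{R_n}$ converge uniformly, in probability, to those of $e^{R_\infty}$. So $|e^{R_n}-e^{R_\infty}|\le o_p(1)(1+b^2)$ uniformly on $\mathcal D$. Dividing by (8) gives
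$$\sup_{\mathcal D}|R_n-R_\infty|\to_p0 .$$
Since $R_n(\hat h)\le R_n(0)$, it follows that $R_\infty(\hat h)\le R_\infty(0)+o_p(1)$. The function $R_\infty$ is continuous, has its unique minimum at $0$, and tends to infinity with $|b|$ by (8). Therefore $\hat h\to_p0$. This proves (a).

### Step 4. The limiting Hessian

Fix $c\in\mathbb R^4$, and let dots denote derivatives at $h=0$ in the direction $c$. We have $T_0=I$, $F_0=\Omega$ and
$$\dot T(y)=\begin{pmatrix}c_3\log y&-c_1e^{i\gamma_0}y^{-\nu_0}\\0&c_4\log y-ic_2\end{pmatrix}.$$
Its centred version is
$$N=\dot T-\operatorname{Re}\int\dot T=\begin{pmatrix}c_3\ell&-c_1k\\0&c_4\ell-ic_2\end{pmatrix},\qquad \ell(x)=1+\log x,\quad k(x)=e^{i\gamma_0}x^{-\nu_0}-\frac{\cos\gamma_0}{1-\nu_0}.$$

Differentiate (7) twice. The second derivative of $\log\det X$ is $\operatorname{tr}(X^{-1}\ddot X)-\operatorname{tr}(X^{-1}\dot X)^2$. Also $\operatorname{tr}(XY)=\operatorname{tr}(X\operatorname{Re}Y)$ when $X$ is real symmetric and $Y$ is Hermitian. So the terms in $\ddot F$ cancel, and what remains is a variance:
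$$c'\nabla^2R_\infty(0)c=\int\operatorname{tr}(\Omega^{-1}\dot F)^2-\operatorname{tr}\Big(\Omega^{-1}\operatorname{Re}\int\dot F\Big)^2=\int\operatorname{tr}\big(\Omega^{-1}(N\Omega+\Omega N^*)\big)^2. \tag{9}$$
Here we used $\dot F-\operatorname{Re}\int\dot F=N\Omega+\Omega N^*$.

To evaluate (9), factor
$$\Omega=\Gamma\Gamma',\qquad \Gamma=\omega_{22}^{-1/2}\begin{pmatrix}\sqrt{\det\Omega}&\omega_{12}\\0&\omega_{22}\end{pmatrix}.$$
The last integrand in (9) is $\|J+J^*\|^2$, where $J=\Gamma^{-1}N\Gamma$. This matrix is upper triangular, has the same diagonal as $N$, and has corner entry $\{\omega_{12}(N_{11}-N_{22})+\omega_{22}N_{12}\}/\sqrt{\det\Omega}$. Since $\int\ell^2=1$, (9) equals
$$4c_3^2+4c_4^2+\frac2{\det\Omega}\int\big|\omega_{12}\{(c_3-c_4)\ell+ic_2\}-\omega_{22}c_1k\big|^2. \tag{10}$$

If (10) vanishes, then $c_3=c_4=0$. Next $c_1=0$, because $k$ is not constant. Finally $c_2=0$, because $\omega_{12}\ne0$. So the Hessian is positive definite. Expanding (10) with
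$$\int\ell=0,\quad \int k=\frac{i\sin\gamma_0}{1-\nu_0},\quad \int\ell k=-\frac{\nu_0e^{i\gamma_0}}{(1-\nu_0)^2},\quad \int|k|^2=\frac1{1-2\nu_0}-\frac{\cos^2\gamma_0}{(1-\nu_0)^2}$$
gives the entries (2). Thus $\nabla^2R_\infty(0)=\Sigma$.

### Step 5. The score

Assume the hypotheses of (b). The matrices $N_j=\dot T(y_j)-\operatorname{Re}\langle\dot T(y_j)\rangle$ are weights of order $a<\frac12$ with limit $N$. Since $\operatorname{Re}\operatorname{tr}\dot T(y)=(c_3+c_4)\log|y|$, this centring absorbs the derivative of the second term of $R_n$. Hence
$$c'\nabla R_n(0)=\operatorname{tr}\big(W_n(0)^{-1}S_n\big),\qquad S_n=\operatorname{Re}\langle N_j\xi_j\xi_j^*+\xi_j\xi_j^*N_j^*\rangle .$$

For any fixed real symmetric matrix $X$,
$$\operatorname{tr}(XS_n)=\langle\xi_j^*G_j\xi_j\rangle,\qquad G_j=XN_j+N_j^*X .$$
These weights are Hermitian and satisfy $\operatorname{Re}\langle G_j\rangle=0$, so Proposition 4(ii) applies. Letting $X$ run through a basis shows that the real symmetric matrix $\sqrt m\,S_n$ is $O_p(1)$. By (6), we may therefore replace $W_n(0)^{-1}$ by $\Omega^{-1}$. For $X=\Omega^{-1}$, the limiting variance $\int\operatorname{tr}(G\Omega)^2$ is exactly the right side of (9), which is $c'\Sigma c$. By the Cramér–Wold device,
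$$\sqrt m\,\nabla R_n(0)\to_d\mathcal N(0,\Sigma).$$

### Step 6. Conclusion

Since $\theta_0$ is interior, the set $\Delta_n(\Theta-\theta_0)$ contains a fixed ball about $0$ for large $n$. By (a), with probability tending to one,
$$0=\nabla R_n(\hat h)=\nabla R_n(0)+\Big(\int_0^1\nabla^2R_n(s\hat h)\,ds\Big)\hat h .$$
By (6) and $\hat h\to_p0$, the matrix in parentheses tends to $\Sigma$ in probability. Therefore
$$\sqrt m\,\hat h=-\Sigma^{-1}\sqrt m\,\nabla R_n(0)+o_p(1)\to_d\mathcal N(0,\Sigma^{-1}).$$
This proves (b). ∎
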